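\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tR}{\widetilde{\mathcal{R}}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\OEs}{\mathcal{O}_{\mathcal{E}}}
\newcommand{\BdR}{B_{\mathrm{dR}}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\fin}{\varphi\text{-}\mathrm{fin}}
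\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}

\title[Restriction to Frobenius-iterate extensions]{On the restriction of crystalline and semi-stable representations to Frobenius-iterate extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a $p$-adic field and let $L$ be generated over $K$ by a backward orbit of a uniformizer $\pi$ under a Frobenius lift $f$. We determine exactly when restriction to $G_L$ is fully faithful on $F$-crystalline, and on $F$-semi-stable, representations with Hodge--Tate weights in $[0,r]$. The criterion compares the multiplier of $f$ at $0$ with the local degree of the iterates of $f$ at $\pi$. This answers a question of B.~Cais and T.~Liu for all Frobenius-iterate extensions. For arbitrary extensions whose ramification grows slowly, we reduce their question to representations of dimension at most two.
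\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
Let $K$ be a complete discrete valuation field of characteristic $0$ whose residue field $k$ is perfect of characteristic $p$, and put $G_K:=\Gal(\overline K/K)$. Integral $p$-adic Hodge theory usually begins by restricting a representation of $G_K$ to $G_L$ for an infinite extension $L/K$, because representations of $G_L$ can be described by $\varphi$-modules (\cite{Fon90}). It is important to know whether this step loses information. The basic result was conjectured by C.~Breuil and proved by M.~Kisin.

\begin{theorem}[{\cite[Corollary 2.1.14]{Kis06}}]\label{thm:Kisin}
Let $L$ be generated over $K$ by a compatible system of $p$-power roots of a uniformizer $\pi$. Then restriction to $G_L$ is fully faithful on crystalline representations of $G_K$.
\end{theorem}

The Tate curve with parameter $\pi$ shows that this is false for semi-stable representations.

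B.~Cais and T.~Liu extended Kisin's theory to other towers. Let us recall their setting. Let $F\subseteq K$ be a finite extension of $\Qp$ with uniformizer $\varpi$, residue field $\mathbb F_q$ and valuation $v_F$, where $v_F(\varpi)=1$. Fix
\[
 f(u)\in\cO_F[[u]],\qquad f(0)=0,\qquad f(u)\equiv u^q\bmod\varpi.
\]
Choose a uniformizer $\pi=\pi_0$ of $K$ and elements $\pi_n$ of the maximal ideal of $\cO_{\overline K}$ with $f(\pi_{n+1})=\pi_n$. The field $L:=\bigcup_nK(\pi_n)$ is called a \emph{Frobenius-iterate extension}.

An $F$-linear representation of $G_K$ is \emph{$F$-crystalline} (resp.\ \emph{$F$-semi-stable}) if it is crystalline (resp.\ semi-stable) and its Hodge--Tate weights are $0$ at every embedding of $F$ other than the inclusion. The last condition is empty when $F=\Qp$. Let $\Rep_F^{\crys,r}(G_K)$ and $\Rep_F^{\st,r}(G_K)$ be the categories of such representations with weights in $[0,r]$. We write $E(u)$ for the minimal polynomial of $\pi$ over $F_0:=F\cdot W(k)[1/p]$, and $\varphi$ for the Frobenius of $\cO_{F_0}[[u]]$ sending $u$ to $f(u)$.

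\begin{theorem}[{\cite[Theorem 1.0.2]{CL16}}]\label{thm:CL}
Assume that $v_F(f'(0))>r$ and that $\varphi^n(f(u)/u)$ is not a power of $E(u)$ for any $n\geq0$. Then restriction to $G_L$ is fully faithful on $\Rep_F^{\crys,r}(G_K)$.
\end{theorem}

In the introduction of \cite{CL16}, they ask the following.

\begin{question}\label{q:CL}
Given $F$ and $r$, for which infinite, totally wildly ramified, strictly APF extensions $L/K$ is restriction to $G_L$ fully faithful on $\Rep_F^{\crys,r}(G_K)$?
\end{question}

Theorem \ref{thm:CL} leaves this open even for Frobenius-iterate extensions: if $f'(0)\neq0$, it applies to only finitely many $r$. Our aim is to give the complete answer for these extensions, and to include semi-stable representations. Let $f^n$ denote the $n$-th iterate of $f$.

\begin{definition}\label{def:exceptional}
We say that $f$ is of \emph{type I} if $f'(0)\neq0$, of \emph{type II} if $u^q$ divides $f$, and of \emph{type III} otherwise. For $f$ of type I (resp.\ II), we put $a:=f'(0)$ (resp.\ $a:=q$) and
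\[
 s:=v_F(a),\qquad m:=\lim_{n\to\infty}\ord_{u=\pi}\bigl(f^n(u)-f^n(\pi)\bigr).
\]
The pair $(f,\pi)$ is \emph{exceptional} if $f$ is of type I or II and $m=s$.
\end{definition}

Thus $m=1$ unless the forward orbit of $\pi$ meets a critical point of $f$. We will see that $m\leq s$ always holds. Our main result is the following.

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:mainintro}
Let $L/K$ be a Frobenius-iterate extension and let $r\geq0$.
\begin{enumerate}
\item Restriction to $G_L$ fails to be fully faithful on $\Rep_F^{\crys,r}(G_K)$ if and only if $f$ is of type I, $(f,\pi)$ is exceptional and $s\leq r$.
\item Restriction to $G_L$ fails to be fully faithful on $\Rep_F^{\st,r}(G_K)$ if and only if $(f,\pi)$ is exceptional and $s\leq r$.
\end{enumerate}
If $(f,\pi)$ is not exceptional, restriction is fully faithful on the category of all $F$-semi-stable representations.
\end{theorem}

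\begin{remark}\leavevmode
\begin{itemize}
\item The second hypothesis of Theorem \ref{thm:CL} is unnecessary. For all but finitely many $\pi$, the first can be replaced by $v_F(f'(0))\geq2$, which does not depend on $r$. If $v_F(f'(0))=1$, full faithfulness fails for every $\pi$ and every $r\geq1$. See Corollary \ref{cor:generic}.
\item Take $F=\Qp$, $p\geq3$ and $f=u^p+pu^2$. Then, in contrast to the Kummer tower, restriction is fully faithful on all semi-stable representations, for every $K$ and $\pi$.
\item The answer to Question \ref{q:CL} is not determined by the Herbrand function of $L/K$, even together with any fixed finite layer. See Example \ref{ex:herbrand}.
\end{itemize}
\end{remark}

Ramification does control the size of a possible obstruction. Let $e$ be the ramification index of $K/F$ and let $G_K^y$ be the upper ramification groups. For any algebraic extension $L/K$, put
\[
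 \delta(L/K):=\liminf_{y\to\infty}\ \frac ey\log_q\,[G_K:G_K^yG_L]\ \in[0,\infty].
\]
For example, a Lubin--Tate tower of $K=F$ has $\delta=1$.

\begin{theorem}[Theorem \ref{thm:general}]\label{thm:generalintro}
Let $L/K$ be a totally ramified algebraic extension. If $\delta(L/K)<1$, restriction to $G_L$ is fully faithful on all $F$-crystalline representations. If $\delta(L/K)<2$, it is so if and only if $V^{G_L}=V^{G_K}$ for all $F$-crystalline $V$ of dimension at most $2$. The same statements hold for $F$-semi-stable representations.
\end{theorem}

We do not settle Question \ref{q:CL} for all strictly APF extensions. Outside the Frobenius-iterate case we obtain only this reduction and the bound of Proposition \ref{prop:dimension}.

Let us explain the proof of Theorem \ref{thm:mainintro}. It suffices to compare $V^{G_L}$ with $V^{G_K}$. We first show that the periods of a $G_L$-invariant vector are meromorphic functions of $u$ near the boundary of the unit disc, possibly involving $\log u$. They satisfy a linear $\varphi$-equation with constant coefficients. We then solve all such equations by continuing the solutions to $u=0$. They turn out to be Laurent polynomials in a single function $\ell$ with $\varphi(\ell)=a\ell$, or constants if $f$ is of type III. The Frobenius slope of $\ell$ is $s$, while $\ell-\ell(\pi)$ vanishes to order $m$ in $\BdR$. Comparing Hodge and Newton numbers shows that $\ell$ can occur only if $m=s$. In that case its Galois conjugates span a representation of dimension at most two which violates full faithfulness.

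The first step uses the $\varphi$-modules of L.~Berger \cite{Ber08} and Kisin \cite{Kis06}, together with K.~Kedlaya's slope theorem. In the crystalline case it is essentially the construction of Kisin modules in \cite{CL16}. We give the details because we need the semi-stable case and the identification of the periods.

Let us also mention some related work. Other proofs of Theorem \ref{thm:Kisin} were given by A.~Beilinson and F.~Tavares Ribeiro \cite{BTR} and by B.~Bhatt and P.~Scholze \cite{BS23}. The idea of studying functions on the Galois orbit of an invariant vector, which we use for Theorem \ref{thm:generalintro}, appears in \cite{BTR} for the Kummer tower. Y.~Ozeki \cite{Oze18} studied lattices and torsion representations in the setting of \cite{CL16}. We do not treat torsion representations here.

\subsection*{Notation}
We keep the notation above. Let $\sigma$ be the $F$-linear automorphism of $F_0$ lifting the $q$-th power map of $k$. Let $C$ be the completion of $\overline K$, and let $I_K\subseteq G_K$ be the inertia group. We put $\cO_C^\flat:=\varprojlim_{x\mapsto x^q}\cO_C/\varpi$ and write $C^\flat$ for its fraction field. The valuation of $C^\flat$ induced by $v_F$ is denoted by $v^\flat$. Let $A\subseteq W$ be the rings of $\cO_F$-Witt vectors of $\cO_C^\flat\subseteq C^\flat$. They carry the $\cO_F$-linear Frobenius $\varphi$, and we have Fontaine's map $\theta\colon A\to\cO_C$.

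Representations are continuous and finite dimensional over $F$. Their weights are the Hodge--Tate weights at the inclusion $F\subseteq K$, and a Lubin--Tate character has weight $1$. The valuation of a vector or matrix is the minimum of the valuations of its entries.

\section{Preliminaries}
In this section, we collect the facts on period rings and $\varphi$-modules that we need.

\subsection{Period rings}
For $\rho>0$ and $x=\sum_i[x_i]\varpi^i\in W[1/\varpi]$, put
\[
 w_\rho(x):=\inf_i\bigl(v^\flat(x_i)+i\rho\bigr).
\]
Let $W^\dagger$ be the ring of $x\in W$ such that $w_\rho(x)>-\infty$ for some $\rho$. Fix a pseudo-uniformizer $z$ of $C^\flat$. Let $B$ (resp.\ $B_\rho$) be the completion of $A[1/\varpi,1/[z]]$ for all the $w_{\rho'}$ with $\rho'>0$ (resp.\ $\rho'\geq\rho$), and put $\tR:=\bigcup_\rho B_\rho$. We use the following standard facts from \cite{FF18}.

\begin{enumerate}
\item[(F1)] The ring $\tR$ is a domain containing $B$ and $W^\dagger$. The $w_\rho$ are valuations and $w_{q\rho}(\varphi(y))=qw_\rho(y)$. For $y\neq0$, the function $\rho\mapsto w_\rho(y)$ is concave where it is defined.

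\item[(F2)] The map $\theta$ induces a $G_K$-equivariant map $\iota\colon B\to\BdR^+$. For $n\in\Z$, the map $\iota_n:=\iota\circ\varphi^{-n}$ is the completion at the point $y_n$ defined by $\varphi^n(\Ker\theta)$. It extends to $B_\rho$ if $q^n\geq\rho$. There is an element $t\in B$ with $\varphi(t)=\varpi t$ whose zeros are the $y_n$, all simple. Divisibility in $B$ and in $B_\rho$ can be tested on divisors of zeros.

\item[(F3)] We have $\tR^{\varphi=1}=F$. Let $b\in F^\times$. Then $B^{\varphi=b}=0$ if $v_F(b)<0$, and $B^{\varphi=b}$ is an $F$-line spanned by a unit of $B$ if $v_F(b)=0$.
\end{enumerate}
We write $\ord(y)$ for the valuation of $\iota(y)$ in $\BdR$.

\begin{lemma}\label{lem:order}
Let $0\neq y\in B[1/t]$ satisfy $\varphi(y)=by$ with $b\in F^\times$. Then $\ord(y)\leq v_F(b)$, with equality if and only if $y$ is a unit of $B[1/t]$.
\end{lemma}
\begin{proof}
Put $h:=\ord(y)$. Then $y$ has order $h$ at every $y_n$, so $yt^{-h}\in B^{\varphi=b\varpi^{-h}}$. By (F3), $h\leq v_F(b)$, and $y$ is a unit if equality holds. If $y$ is a unit, apply the inequality to $y^{-1}$.
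\end{proof}

Put $B_{\log}:=B[X]$, where $X=\log[z]$. We have
\[
 \varphi(X)=qX,\qquad g(X)=X+\log[g(z)/z]\quad(g\in G_K),
\]
and we put $N:=-d/dX$. Up to scaling $N$, these structures do not depend on $z$. The branch $\log\varpi=0$ defines a $G_K$-equivariant logarithm $(\BdR^+)^\times\to\BdR^+$. It extends $\iota$, and hence each $\iota_n$, to $B_{\log}$.

\subsection{$F$-semi-stable representations}
For a representation $V$, put
\[
 D(V):=\bigl(V\otimes_FB_{\log}[1/t]\bigr)^{G_K}.
\]
It carries operators $\varphi$ and $N$ with $N\varphi=q\varphi N$.

\begin{proposition}[{\cite[Chapitre 10]{FF18}, cf.\ \cite[\S3.3]{KR09}}]\label{prop:comparison}
We have $B_{\log}[1/t]^{G_K}=F_0$. A representation $V$ is $F$-semi-stable if and only if, for $D:=D(V)$, the natural map
\[
 D\otimes_{F_0}B_{\log}[1/t]\longrightarrow V\otimes_FB_{\log}[1/t]
\]
is an isomorphism. In this case $V$ is $F$-crystalline if and only if $N=0$ on $D$. Moreover $D_K:=D\otimes_{F_0}K$ carries a filtration whose jumps are the negatives of the weights, and $\iota$ induces a filtered isomorphism $D_K\otimes_K\BdR\cong V\otimes_F\BdR$.
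\end{proposition}

We recall how this relates to the usual formulation. The usual comparison isomorphism is defined after inverting the cyclotomic period. The zeros of this period form $[F:\Qp]$ orbits under $\varphi$, indexed by the embeddings $\tau$ of $F$, and the orbit of the inclusion is $\{y_n\}$. The isomorphism extends over the orbit of $\tau$ exactly when the Hodge--Tate weights at $\tau$ are all $0$.

Both classes of representations are stable under direct sums, subquotients, duals and tensor products, and $D$ is compatible with these operations. We need the following case of weak admissibility.

\begin{lemma}\label{lem:wa}
Let $V$ be $F$-semi-stable and let $0\neq d\in D(V)$. Assume that $Nd=0$, that $\varphi(d)=bd$ with $b\in F^\times$, and that $d\in\Fil^hD(V)_K$. Then $h\leq v_F(b)$.
\end{lemma}
\begin{proof}
Since $Nd=0$, we have $d\in V\otimes_FB[1/t]$. Apply Lemma \ref{lem:order} to a nonzero coordinate of $d$ in a basis of $V$.
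\end{proof}

\subsection{$\varphi$-modules over the Robba ring}
Let $\cO$ be the ring of analytic functions over $F_0$ on the open unit disc with coordinate $u$. Let $\cR_\rho$ be the ring of analytic functions on the annulus $0<v_F(u)\leq1/(e\rho)$. We put
\[
 \cR:=\bigcup_\rho\cR_\rho,\qquad\cK:=\Frac\cR.
\]
Let $\OEs$ be the $\varpi$-adic completion of $\cO_{F_0}[[u]][1/u]$, and let $\OEs^\dagger\subseteq\OEs$ be the ring of elements of $\cR$ with coefficients in $\cO_{F_0}$. These rings carry the Frobenius $\varphi(h):=h^\sigma(f(u))$.

Vector bundles on our annuli are trivial, and units of $\cR$ have bounded coefficients (\cite{Laz62}). For $c=\sum c_iu^i\in\cR^\times$, put $v_F(c):=\min_iv_F(c_i)$. A \emph{$\varphi$-module} over $\cR$ is a finite free module with a semi-linear map $\varphi$ whose matrix $P$ is invertible. Its \emph{degree} is $v_F(\det P)$.

\begin{theorem}[{\cite[Theorem 1.7.1]{Ked08}}]\label{thm:Kedlaya}
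Let $\cM$ be a $\varphi$-module over $\cR$ of rank $d$ and degree $0$, all of whose $\varphi$-submodules have degree $\geq0$. Then $\cM$ has a basis in which the matrix of $\varphi$ lies in $\GL_d(\OEs^\dagger)$.
\end{theorem}

\section{Frobenius-iterate extensions}
In this section $L=\bigcup_nK_n$, where $K_n:=K(\pi_n)$, is a Frobenius-iterate extension.

\subsection{The element $u$}
By Weierstrass preparation and Eisenstein's criterion, $K_{n+1}/K_n$ is totally ramified of degree $q$ with uniformizer $\pi_{n+1}$. Put
\[
 \bar u:=(\pi_n\bmod\varpi)_n\in\cO_C^\flat,
\]
so that $v^\flat(\bar u)=1/e$. The ring $\cO_L/\varpi$ is the image of $k[\bar u^{1/p^\infty}]$. Hence $\widehat L$ is perfectoid, and its tilt is the completed perfection of $k((\bar u))$. By tilting (\cite[Theorem 3.7]{Sch12}), $G_L$ is the absolute Galois group of $k((\bar u))$. From now on we take $X=\log[\bar u]$, which is fixed by $G_L$.

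\begin{lemma}[cf.\ \cite{CL16}]\label{lem:u}
There is a unique lift $u\in A$ of $\bar u$ with $\varphi(u)=f(u)$. It is fixed by $G_L$, we have $\theta(\varphi^{-n}(u))=\pi_n$, and $E(u)$ generates $\Ker\theta$. If $f$ is of type II, then $u\in[\bar u](1+\varpi A)$.
\end{lemma}
\begin{proof}
If $x\equiv y\bmod\varpi^j$ with $j\geq1$, then $f(x)\equiv f(y)\bmod\varpi^{j+1}$. So $f\circ\varphi^{-1}$ is a contraction on the set of lifts of $\bar u$. This gives existence and uniqueness, and hence the invariance under $G_L$. For every $j$,
\[
 \theta(\varphi^{-n}(u))=f^j\bigl(\theta(\varphi^{-n-j}(u))\bigr)\equiv f^j(\pi_{n+j})=\pi_n\bmod\varpi^{j+1}.
\]
In particular $E(u)\in\Ker\theta$. It is a generator because its reduction $\bar u^e$ has valuation $1$.

Suppose $f=u^qw$, so that $w\in1+\varpi\cO_F[[u]]$. Then $y\mapsto\varphi^{-1}\bigl(y^qw([\bar u]y)\bigr)$ is a contraction on $1+\varpi A$. If $y$ is its fixed point, then $u=[\bar u]y$ by uniqueness.
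\end{proof}

Substituting this element for the variable $u$ defines $\varphi$-equivariant maps $\cO\to B$ and $\OEs\to W$.

\begin{lemma}\label{lem:embedding}
Let $\rho\geq q$. Substitution defines an injection $\cR_\rho\to B_\rho$, and
\[
 w_\rho\Bigl(\sum_ic_iu^i\Bigr)=\min_i\bigl(\rho\,v_F(c_i)+i/e\bigr).
\]
Moreover $\OEs\cap W^\dagger=\OEs^\dagger$.
\end{lemma}
\begin{proof}
We have $w_\rho(u/[\bar u]-1)\geq\rho-1/e>0$. Thus $u$ is a unit of $B_\rho$ with $w_\rho(u)=1/e$, and the series converge. For irrational $\rho$, the nonzero terms have distinct valuations, so the formula holds. The general case follows by continuity.

The inclusion $\OEs^\dagger\subseteq W^\dagger$ follows from the same estimate. Conversely, let $x\in\OEs$ with $w_\rho(x)>-\infty$. Write $x=\sum_{j\geq0}\varpi^jh_j$, where the $h_j\in\cO_{F_0}[[u]][1/u]$ have Teichm\"uller coefficients, and put $x^{(j)}:=\sum_{i\geq j}\varpi^ih_i$. The $j$-th Witt coordinate of $x^{(j)}$ is $\bar h_j$, so
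\[
 w_\rho(\varpi^jh_j)=v^\flat(\bar h_j)+j\rho\geq w_\rho(x^{(j)}).
\]
Hence $w_\rho(x^{(j+1)})\geq w_\rho(x^{(j)})$. By induction $v^\flat(\bar h_j)\geq w_\rho(x)-j\rho$ for all $j$, which means that $x\in\OEs^\dagger$.
\end{proof}

We put
\[
 \lambda:=\prod_{n\geq0}\varphi^n\bigl(E/E(0)\bigr)\in\cO,\qquad
 l_u:=X+\log(u/[\bar u])\in B_q[X].
\]
The element $l_u$ is fixed by $G_L$ and satisfies $Nl_u=-1$. We have $\varphi(l_u)=ql_u+\log(f/u^q)$ with $\log(f/u^q)\in\cR$. We regard all our rings as subrings of $(\Frac\tR)[X]$.

The series $\varphi^n(E)$ is an Eisenstein polynomial of degree $eq^n$ times a unit. For $n\geq1$ it therefore defines a maximal ideal $z_n$ of $\cR_q$.

\begin{lemma}\label{lem:local}
Let $n\geq1$. The map $\iota_n$ identifies the completion of $\cR_q$ at $z_n$ with $S_n:=K_n[[E(u)]]\subseteq\BdR^+$, and $\iota_n(l_u)\in S_n$. Moreover $\lambda/t$ is a unit of $B_q$, and $\cR[1/\lambda]\cap\tR=\cR$.
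\end{lemma}
\begin{proof}
The map $\iota_n$ sends $\varphi^n(E)$ to the uniformizer $E(u)$ of $\BdR^+$. It therefore identifies the completion with a complete discrete valuation subring with uniformizer $E(u)$ and residue field $F_0(\pi_n)=K_n$. This subring contains $K_n$ by Hensel's lemma, so it is $S_n$. With $u_n:=\iota_n(u)$, we have $\iota_n(l_u)=\log\pi_n+\log(u_n/\pi_n)\in S_n$.

In $B_q$, the zeros of $\lambda$ are the $y_n$ with $n\geq1$, and they are simple. So $\lambda/t$ is a unit by (F2). Finally, the order of a function at $z_n$ equals its order at $y_n$, which gives the last assertion.
\end{proof}

\subsection{Descent of invariant vectors}
Let $V$ be an $F$-semi-stable representation of dimension $d$, and put $D:=D(V)$.

\begin{lemma}[cf.\ \cite{Ber08,Kis06,CL16}]\label{lem:M}
There is a $\varphi$-module $\cM\subseteq D\otimes_{F_0}\cK[l_u]$ over $\cR$ such that $\cM\otimes_\cR\tR=V\otimes_F\tR$. If $V$ is $F$-crystalline, then $\cM\subseteq D\otimes_{F_0}\cK$.
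\end{lemma}
\begin{proof}
Let $\cD$ be the kernel of $N$ on $D\otimes_{F_0}\cR_q[l_u]$. It is the free $\cR_q$-module spanned by $\exp(l_uN)D$. Taking the kernel of $N$ in Proposition \ref{prop:comparison}, we obtain
\[
 \cD\otimes_{\cR_q}B_q[1/t]=V\otimes_FB_q[1/t].
\]
By Lemma \ref{lem:local}, the map $\varphi^{-n}\otimes\iota_n$ identifies the completion of $\cD$ at $z_n$ with $D_K\otimes_KS_n$. For each $n\geq1$, we replace this lattice by
\[
 \Lambda_n:=\sum_i\Fil^{-i}D_K\otimes_KE(u)^iS_n.
\]
We obtain a vector bundle on the annulus. Let $\cM_q\subseteq\cD[1/\lambda]$ be its module of sections. It is free, and $\cM_q[1/\lambda]=\cD[1/\lambda]$.

The transition matrix between a basis of $\cM_q$ and a basis of $V$ lies in $\GL_d(B_q[1/t])$. Its image under $\iota_n$ lies in $\GL_d(\BdR^+)$ for every $n\geq1$, because $\Lambda_n\otimes_{S_n}\BdR^+=V\otimes_F\BdR^+$. By (F2), it lies in $\GL_d(B_q)$.

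Put $\cM:=\cM_q\otimes_{\cR_q}\cR$. For $x\in D$, we have
\[
 \varphi\bigl(\exp(l_uN)x\bigr)=\exp(l_uN)\exp\bigl(q^{-1}\log(f/u^q)N\bigr)\varphi(x).
\]
Also $\varphi(\lambda)/\lambda\in\cR^\times$. So the matrix of $\varphi$ in a basis of $\cM$ lies in $\GL_d(\cR[1/\lambda])$. It lies in $\GL_d(\tR)$ as well, hence in $\GL_d(\cR)$ by Lemma \ref{lem:local}.
\end{proof}

\begin{proposition}\label{prop:descent}
We have $V^{G_L}\subseteq\cM$.
\end{proposition}
\begin{proof}
We first check the hypotheses of Theorem \ref{thm:Kedlaya}. Suppose that $0\neq y\in\tR$ and $\varphi(y)=cy$ with $c\in\cR^\times$. By Lemma \ref{lem:embedding}, there is a constant $\gamma$ with $w_\rho(c)=v_F(c)\rho+\gamma$ for large $\rho$. The concave function $g(\rho):=w_\rho(y)$ then satisfies
\[
 qg(\rho)=g(q\rho)+v_F(c)q\rho+\gamma.
\]
Taking right derivatives gives $v_F(c)=g'(\rho)-g'(q\rho)\geq0$.

Now take a $\varphi$-submodule of $\cM$ of rank $i$. A generator of its determinant is an element of $\bigwedge^iV\otimes_F\tR$. Applying the inequality to a nonzero coordinate $y$ shows that the submodule has degree $\geq0$. For $\cM$ itself, $y$ is a unit, and we may also use $y^{-1}$. Thus $\cM$ has degree $0$. By Theorem \ref{thm:Kedlaya}, we can choose a basis of $\cM$ in which $\varphi$ has a matrix $P\in\GL_d(\OEs^\dagger)$.

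Put $T:=\{y\in W^d\mid P\varphi(y)=y\}$. Modulo $\varpi$, this equation is finite \'etale of degree $q^d$ over $k((\bar u))$. As in \cite[A1.2]{Fon90}, successive approximation shows that $T$ is free of rank $d$ over $\cO_F$, with entries in the completed maximal unramified extension of $\OEs$. Hence $T^{G_L}\subseteq\OEs^d$.

We claim that $T\subseteq(W^\dagger)^d$. Let $w_\rho^{(j)}$ be defined like $w_\rho$, using only the Witt coordinates of index at most $j$. It never takes the value $-\infty$. Choose $\rho$ with $w_{q\rho}(P^{-1})>-\infty$. For $y\in T$, the equality $\varphi(y)=P^{-1}y$ gives
\[
 qw_\rho^{(j)}(y)=w^{(j)}_{q\rho}(\varphi(y))\geq w_{q\rho}(P^{-1})+w_\rho^{(j)}(y).
\]
So $w_\rho^{(j)}(y)$ is bounded below independently of $j$, which proves the claim.

We obtain $T[1/\varpi]\subseteq(\cM\otimes_\cR\tR)^{\varphi=1}=V$, and equality holds by dimension. Since $G_L$ acts trivially on $\cM$, we have $V^{G_L}=T^{G_L}[1/\varpi]$. Finally, $T^{G_L}\subseteq(\OEs^\dagger)^d$ by Lemma \ref{lem:embedding}.
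\end{proof}

\subsection{The $\varphi$-finite functions}
We use the following notion, due to H.~Du \cite{Du22}, with the terminology of \cite[\S2.2]{Wat24}.

\begin{definition}
An element of $\cK[l_u]$ is \emph{$\varphi$-finite} if it lies in a finite dimensional $\varphi$-stable $F_0$-subspace. We write $\cK[l_u]_{\fin}$ for the set of such elements, and $\cK_{\fin}$ for its intersection with $\cK$.
\end{definition}

Both sets are $F_0$-algebras stable under $N$. The map $\varphi$ is injective, so it is bijective on each finite dimensional stable subspace.

We define a $\varphi$-finite element $\ell$ for $f$ of type I or II. In type I, it is the logarithm of J.~Lubin \cite{Lub94}:
\[
 \ell:=\lim_{n\to\infty}\frac{f^n(u)}{a^n}=u\prod_{n\geq0}\varphi^n\Bigl(\frac{f(u)}{au}\Bigr)\in\cO.
\]
In type II, we write $f=u^qw$ and take the logarithm of the B\"ottcher coordinate:
\[
 \ell:=l_u+\frac{\log w(0)}{q-1}+\sum_{n\geq0}q^{-n-1}\varphi^n\Bigl(\log\frac{w}{w(0)}\Bigr)\in l_u+\cO.
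\]
The product converges because $f^n\to0$ uniformly on smaller discs. The sum converges because $|f^n(z)|=|z|^{q^n}$ in type II. In both cases a direct calculation gives
\[
 \varphi(\ell)=a\ell.
\]
We have $\ell\in B$ in type I. In type II we have $\ell\in X+B$ by Lemma \ref{lem:u}.

For $0<R<1$, let $U_R$ be the annulus $R<|u|<1$.

\begin{lemma}\label{lem:continuation}
Let $x$ be a column vector of meromorphic functions on some $U_R$. Assume that $\varphi(x)=Qx$ near the boundary, where $Q$ is an invertible matrix over $F_0$. Then $x$ extends meromorphically to the open unit disc. If $f$ is not of type II, the same holds for meromorphic differentials.
\end{lemma}
\begin{proof}
The map $f$ is a finite flat self-map of degree $q$ of the disc, and the equation says that $f^*(x^\sigma)=Qx$. Put $R':=\max(R^q,|\varpi|R)$, so that $f^{-1}(U_{R'})\subseteq U_R$. Then $q^{-1}\Tr_f(Qx)$ is meromorphic on $U_{R'}$ and agrees with $x^\sigma$ near the boundary. Hence $x$ extends to $U_{R'}$. Repeating this, we extend $x$ to the punctured disc. The equation persists outside $f^{-1}(0)$ by the identity theorem.

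Suppose that $f$ is not of type II. Then it has a zero $u_0\neq0$. For a small closed disc $\Delta$ around $0$, the component of $f^{-1}(\Delta)$ containing $u_0$ is finite over $\Delta$ and does not contain $0$. The normalized trace of $Qx$ from this component extends $x^\sigma$ meromorphically to $\Delta$.

Suppose that $f$ is of type II, so that $|f(z)|=|z|^q$. Let $\nu(R)$ be the degree of the polar divisor of the vector $x$ on the circle $|u|=R$. The equation gives $\nu(R)=q\nu(R^q)$. Thus the integer $\nu(R)$ is divisible by every power of $q$, so it is $0$. Hence $x=\sum_{i\in\Z}x_iu^i$ is analytic on the punctured disc. Its Gauss norms satisfy $|x|_{R^q}\leq\|Q\|\,|x|_R$. Therefore
\[
 |x_i|R^{iq^n}\leq\|Q\|^n|x|_R\qquad\text{for all }n\geq0,
\]
which forces $x_i=0$ for $i<0$.
\end{proof}

\begin{theorem}\label{thm:finite}
The $\varphi$-finite parts are as follows.
\[
\begin{array}{c|cc}
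 &\cK_{\fin}&\cK[l_u]_{\fin}\\ \hline
 \text{type I}&F_0[\ell,\ell^{-1}]&F_0[\ell,\ell^{-1}]\\
 \text{type II}&F_0&F_0[\ell]\\
 \text{type III}&F_0&F_0
\end{array}
\]
\end{theorem}
\begin{proof}
The listed elements are clearly $\varphi$-finite. We begin with $\cK$. A basis of a finite dimensional stable subspace of $\cK$ is a vector $x$ as in Lemma \ref{lem:continuation}. So it has a Laurent expansion at $0$ with finitely many polar terms, and this expansion determines $x$.

If $f'(0)=0$, then $\varphi$ multiplies orders at $0$ by an integer greater than $1$. Hence every nonzero solution of $\varphi(x)=Qx$ has order $0$. The constant term $x(0)$ is also a solution, so $x-x(0)=0$.

If $f'(0)\neq0$, then $\ell$ is a local coordinate at $0$. Write $x=\sum_jx_j\ell^j$. The equation becomes $a^j\sigma(x_j)=Qx_j$. Comparing valuations shows that $x_j=0$ for large $|j|$. This proves the first column.

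In type II we have $\cK[l_u]=\cK[\ell]$ and $N=-d/d\ell$. The leading coefficient of a $\varphi$-finite polynomial in $\ell$ is $\varphi$-finite, so it lies in $F_0$. Induction on the degree gives $\cK[l_u]_{\fin}=F_0[\ell]$.

Let $f$ be of type I or III, and suppose that some $\varphi$-finite element does not lie in $\cK$. Applying a power of $N$, we obtain a $\varphi$-finite element $x=x_1l_u+x_0$ with $0\neq x_1\in\cK_{\fin}$ and $x_0\in\cK$. Extend $d/du$ by $dl_u/du=1/u$. We will use the fact that
\begin{equation}\label{eq:nonexact}
 \frac{du}u+dh\neq0\qquad\text{for all }h\in\cK.
\end{equation}
Indeed, a solution $h$ of $dh=-du/u$ would have no poles. It would then be a Laurent series, and $dh$ would have no term $du/u$.

In type I, the derivation $\partial:=(\ell/\ell')\,d/du$ commutes with $\varphi$ and satisfies $\partial\ell^j=j\ell^j$. Apply to $x$ a polynomial in $\partial$ with rational coefficients which isolates one monomial of $x_1$, and then divide by that monomial. We may thus assume that $x_1=1$. Now $\partial x\in\cK_{\fin}$, say $\partial x=\sum_jc_j\ell^j$. Subtracting $\sum_{j\neq0}c_j\ell^j/j$ from $x$, we find $h\in\cK$ with
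\[
 \frac{du}u+dh=c_0\frac{d\ell}\ell.
\]
The function $\ell$ vanishes at the iterated preimages of a nonzero root of $f$, and these approach the boundary. Taking the residue at such a point gives $c_0=0$. This contradicts \eqref{eq:nonexact}.

In type III we may also assume that $x_1=1$. Then $\varphi(x)-qx\in\cK_{\fin}=F_0$. So $\omega:=dx$ satisfies $\varphi(\omega)=q\omega$, and it is nonzero by \eqref{eq:nonexact}. By Lemma \ref{lem:continuation} it is meromorphic at $0$, with leading term $cu^i\,du/u$, say. Let $n$ be the order of $f$ at $0$, so that $2\leq n<q$. Comparing leading terms gives $ni=i$, hence $i=0$, and then $n\sigma(c)=qc$. Thus $v_F(n)=v_F(q)$, which is impossible for $n<q$.
\end{proof}

\begin{corollary}\label{cor:shape}
Let $V$ be $F$-semi-stable and let $\bv\in V^{G_L}$.
\begin{enumerate}
\item If $f$ is of type III, or if $f$ is of type II and $V$ is $F$-crystalline, then $\bv\in V^{G_K}$.
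\item If $f$ is of type I or II, then
\[
 \bv=\sum_{j\in J}d_j\otimes\ell^j
\]
for a finite set $J\subseteq\Z$ and linearly independent $d_j\in D(V)$ with $\varphi(d_j)=a^{-j}d_j$. In type I we have $Nd_j=0$. In type II we have $J\subseteq\Z_{\geq0}$ and $Nd_j=(j+1)d_{j+1}$, where $d_j:=0$ for $j\notin J$.
\end{enumerate}
\end{corollary}
\begin{proof}
By Proposition \ref{prop:descent}, the coordinates of $\bv$ in a basis of $D(V)$ lie in $\cK[l_u]$, and in $\cK$ if $V$ is $F$-crystalline. They are $\varphi$-finite because $\varphi(\bv)=\bv$. We apply Theorem \ref{thm:finite}. In (1) it gives $\bv\in D(V)$, so $\bv$ is fixed by $G_K$.

In (2) it gives the expansion, where we keep only the nonzero terms. The relations follow from $\varphi(\bv)=\bv$ and $N\bv=0$. The $d_j$ are linearly independent because their slopes $-sj$ are distinct.
\end{proof}

\subsection{Proof of the main theorem}
We first construct the representations that violate full faithfulness.

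\begin{proposition}\label{prop:bad}
Let $f$ be of type I or II.
\begin{enumerate}
\item There is $c\in K$ such that $\iota(\ell)-c$ has valuation $m$ in $\BdR$. Moreover $m\leq s$.
\item If $m=s$, there is an $F$-semi-stable representation $V_1$ of dimension at most $2$, with weights in $\{0,s\}$, such that $V_1^{G_L}\neq V_1^{G_K}$. It is $F$-crystalline if $f$ is of type I.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) By Lemma \ref{lem:u}, $\iota(u)-\pi$ is a uniformizer of $\BdR^+$. The element $\iota(\ell)$ is the Taylor expansion of the locally analytic function $\ell$ at $\pi$ in this uniformizer, and its coefficients lie in $K$. Put $c:=\ell(\pi)$.

We have $\ell=a^{-n}\ell\circ f^n$. For large $n$, the point $f^n(\pi)$ is close to $0$, so $\ell'$ does not vanish there. Hence, for large $n$, the functions $\ell$ and $f^n$ have the same local degree at $\pi$. In particular $m$ is finite, and it is the valuation of $\iota(\ell)-c$.

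For $g\in G_K$, it follows that
\begin{equation}\label{eq:cocycle}
 g(\ell)-\ell\in B^{\varphi=a},\qquad\ord\bigl(g(\ell)-\ell\bigr)\geq m.
\end{equation}
Since $\ell\notin F_0$, one of these differences is nonzero. Lemma \ref{lem:order} gives $m\leq s$.

(2) By (F2) and (F3), the space $V_0:=\{y\in B^{\varphi=a}\mid\ord(y)\geq s\}$ is an $F$-line. It is spanned by an element $\eta$ which is $t^s$ times a unit of $B$, and it is stable under $G_K$. By \eqref{eq:cocycle}, the space $V_1:=V_0+F\ell$ is also stable, and $G_K$ acts trivially on $V_1/V_0$.

The element $\eta\otimes\eta^{-1}$ is an invariant basis of $V_0\otimes_FB[1/t]$. So $V_0$ is $F$-crystalline of weight $s$. If $\ell\notin V_0$, then
\[
 \eta\otimes\eta^{-1},\qquad\ell\otimes1-\eta\otimes\ell\eta^{-1}
\]
is an invariant basis of $V_1\otimes_FB_{\log}[1/t]$. It is killed by $N$ in type I. Thus $V_1$ is $F$-semi-stable with weights in $\{0,s\}$, and $F$-crystalline in type I, by Proposition \ref{prop:comparison}. The vector $\ell$ is fixed by $G_L$ but not by $G_K$.
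\end{proof}

\begin{proposition}\label{prop:good}
Let $f$ be of type I or II, and let $V$ be $F$-semi-stable with weights in $[-r,r]$. If $m<s$ or $r<s$, then $V^{G_L}=V^{G_K}$.
\end{proposition}
\begin{proof}
Put $D:=D(V)$. Let $0\neq\bv\in V^{G_L}$, and write $\bv=\sum_{j\in J}d_j\otimes\ell^j$ as in Corollary \ref{cor:shape}. We have to show that $J=\{0\}$.

Since the $d_j$ are linearly independent, each $\ell^j$ with $j\in J$ is a coordinate of $\bv$ in a basis of $D$. So it lies in $B_{\log}[1/t]$ and has order at least $-r$. Suppose that some $j\in J$ is negative. Then $f$ is of type I, and $\ell$ is a unit of $B[1/t]$. By Lemma \ref{lem:order}, $\ord(\ell)=s$. This gives $c=0$ and $m=s$. It also gives $sj\geq-r$, so $s\leq r$. This contradicts our hypothesis, and we conclude that $J\subseteq\Z_{\geq0}$.

Assume first that $r<s$, and let $j:=\max J$. Then $Nd_j=0$ and $d_j\in\Fil^{-r}D_K$. Lemma \ref{lem:wa} gives $-r\leq-sj$, so $j=0$.

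Assume now that $m<s$. Put $\xi:=\iota(\ell)-c$, which has valuation $m$. In $D_K\otimes_K\BdR$ we have
\[
 \bv=\sum_{i\geq0}d_i'\otimes\xi^i,\qquad
 d_i':=\sum_{j\in J,\ j\geq i}\binom jic^{j-i}d_j\in D_K.
\]
Choose a basis of $D_K$ adapted to the filtration. Each coordinate of $\bv$ is a polynomial in $\xi$ over $K$, so its valuation is $m$ times the lowest exponent that occurs. Since $\bv\in\Fil^0(D_K\otimes_K\BdR)$, it follows that
\[
 d_i'\in\Fil^{-mi}D_K\qquad\text{for all }i.
\]

Put $n:=\#J$. Let $I:=J$ if $c=0$, and $I:=\{0,\dots,n-1\}$ if $c\neq0$. In both cases $\sum_{i\in I}i\leq\sum_{j\in J}j$. Moreover $\bigwedge_{i\in I}d_i'$ is a nonzero multiple of
\[
 d_J:=\bigwedge_{j\in J}d_j\in D\Bigl(\bigwedge\nolimits^nV\Bigr).
\]
This is clear if $c=0$. If $c\neq0$, it holds because $\det\bigl(\binom ji\bigr)_{i\in I,\,j\in J}$ is a nonzero rational multiple of the Vandermonde determinant of $J$.

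The span of the $d_j$ is stable under the nilpotent operator $N$, so $Nd_J=0$. Applying Lemma \ref{lem:wa} to $d_J$, we obtain
\[
 s\sum_{j\in J}j\ \leq\ m\sum_{i\in I}i\ \leq\ m\sum_{j\in J}j.
\]
Since $m<s$, we conclude that $J=\{0\}$.
\end{proof}

\begin{theorem}\label{thm:main}
Restriction to $G_L$ fails to be fully faithful on $\Rep_F^{\st,r}(G_K)$ if and only if $(f,\pi)$ is exceptional and $s\leq r$. It fails on $\Rep_F^{\crys,r}(G_K)$ if and only if, in addition, $f$ is of type I. If $(f,\pi)$ is not exceptional, it is fully faithful on all $F$-semi-stable representations.
\end{theorem}
\begin{proof}
Under the stated conditions, Proposition \ref{prop:bad} gives a $G_L$-equivariant map from the trivial representation to $V_1$ which is not $G_K$-equivariant. Both representations lie in the relevant category.

Conversely, suppose that the conditions do not hold. Let $V'$ and $V''$ be objects of the category. Then $V:=\Hom_F(V',V'')$ has weights in $[-r,r]$. Since $m\leq s$ in types I and II, either Corollary \ref{cor:shape} (1) or Proposition \ref{prop:good} applies. Hence $V^{G_L}=V^{G_K}$. If $(f,\pi)$ is not exceptional, this argument needs no condition on the weights.
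\end{proof}

\begin{corollary}\label{cor:generic}
Fix $K$ and $f$.
\begin{enumerate}
\item If $v_F(f'(0))=1$, then restriction is not fully faithful on $\Rep_F^{\crys,1}(G_K)$ for any $\pi$.
\item If $v_F(f'(0))\geq2$, then for all but finitely many $\pi$, restriction is fully faithful on all $F$-crystalline representations.
\end{enumerate}
\end{corollary}
\begin{proof}
In (1) we have $1\leq m\leq s=1$. In (2) we may assume that $f$ is of type I, by Corollary \ref{cor:shape}. If $(f,\pi)$ is exceptional, then $m\geq2$, so $\ell'(\pi)=0$. The nonzero function $\ell'$ has finitely many zeros of valuation $1/e$.
\end{proof}

\begin{example}\label{ex:herbrand}
Let $F=\Qp$, let $K=\Qp((-p)^{1/(p-1)})$ and let $f=u^p+p^2u$. Then $s=2$. The critical points of $f$ are the roots of $u^{p-1}+p$, which are uniformizers of $K$. For $n\geq1$, the element $f^n(\pi)$ is not a uniformizer. So $(f,\pi)$ is exceptional exactly when $\pi^{p-1}=-p$. For these $\pi$, full faithfulness holds in weights $[0,1]$ and fails in weights $[0,2]$. For every other $\pi$, it holds on all semi-stable representations.

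All these towers have the Herbrand function of the Kummer tower. Indeed, the ramification of $K_{n+1}/K_n$ is determined by the Newton polygon of
\[
 f(\pi_{n+1}+x)-\pi_n=(\pi_{n+1}+x)^p-\pi_{n+1}^p+p^2x.
\]
The last term does not affect this polygon, because $v_F(\pi_{n+1}^{p-1})<1$. Moreover, by Krasner's lemma, a sufficiently small change of $\pi$ preserves any given layer $K_n$, for a suitable choice of backward orbit.
\end{example}

\section{Arbitrary extensions}
In this section $L/K$ is any totally ramified algebraic extension, so that $G_K=I_KG_L$. This hypothesis is necessary for full faithfulness, as unramified permutation representations show.

\subsection{The dimension of an orbit}
We use two theorems of S.~Sen.

\begin{theorem}[\cite{Sen72,Sen73}]\label{thm:Sen}
Let $V$ be a $p$-adic representation of $G_K$ with a stable lattice $T$. Let $H$ be the image of $I_K$, and let $\mathfrak h$ be its Lie algebra.
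\begin{enumerate}
\item Let $e_K$ be the absolute ramification index of $K$. There is a constant $c_0$ such that $G_K^{ne_K+c_0}$ acts trivially on $T/p^nT$ for all $n$.
\item Assume that $V$ is Hodge--Tate, and let $\Theta$ be the operator on $V\otimes_{\Qp}C$ given by the weights. Then $\mathfrak h$ is the smallest $\Qp$-subspace of $\operatorname{End}_{\Qp}(V)$ whose $C$-span contains $\Theta$. It is also the Lie algebra of the Zariski closure of $H$ over $\Qp$.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:dimension}
Let $V$ be $F$-semi-stable and let $\bv\in V^{G_L}$. Let $\mathbf H\subseteq\GL(V)$ be the Zariski closure over $F$ of the image $H$ of $I_K$. Then $\mathbf H$ is connected and
\[
 \dim\mathbf H\bv\leq\delta(L/K).
\]
\end{proposition}
\begin{proof}
A representation of the component group of $\mathbf H$ is a subquotient of a sum of tensor constructions of $V$. It therefore gives a semi-stable representation of $I_K$ with finite image, and such a representation is trivial. So $\mathbf H$ is connected.

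The operator $\Theta$ vanishes on the summands of $V\otimes_{\Qp}C$ belonging to the embeddings other than the inclusion. Hence, for $b\in F^\times$, multiplying $\Theta$ by $b$ through $V$ is the same as multiplying it by $b$ through $C$. The minimality in Theorem \ref{thm:Sen} (2) gives $b\mathfrak h=\mathfrak h$, so $\mathfrak h$ is an $F$-vector space.

Extend the Zariski closure of $H$ over $\Qp$ to $C$, and project it to the summand of the inclusion. The image is $\mathbf H_C$, and its Lie algebra is $\mathfrak h\otimes_FC$. Thus $\operatorname{Lie}\mathbf H=\mathfrak h$.

Put $d:=\dim\mathbf H\bv=\dim_F\mathfrak h\bv$. Then $G_K\bv=H\bv$ is a $p$-adic analytic submanifold of $V$ of dimension $d[F:\Qp]$. Choose a stable lattice $T$ containing $\bv$. There is $c_1>0$ such that the image of $G_K\bv$ in $T/p^nT$ has at least $c_1p^{nd[F:\Qp]}$ elements. By Theorem \ref{thm:Sen} (1),
\[
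 [G_K:G_K^{ne_K+c_0}G_L]\ \geq\ c_1p^{nd[F:\Qp]}=c_1q^{dne_K/e}.
\]
Since the index increases with $y$, we obtain $\delta(L/K)\geq d$.
\end{proof}

\subsection{Reduction to dimension two}

\begin{theorem}\label{thm:general}
Let $\mathcal C$ be the category of all $F$-crystalline representations, or of all $F$-semi-stable representations. Assume that $V^{G_L}\neq V^{G_K}$ for some $V$ in $\mathcal C$. Then $\delta(L/K)\geq1$. If $\delta(L/K)<2$, such a $V$ can be chosen of dimension at most $2$.
\end{theorem}
\begin{proof}
Let $\bv\in V^{G_L}\setminus V^{G_K}$ and put $O:=\mathbf H\bv$. This is a smooth, geometrically connected, quasi-affine variety, in which $G_K\bv=H\bv$ is Zariski dense. It is not a point, so Proposition \ref{prop:dimension} gives $1\leq\dim O\leq\delta(L/K)$.

Assume that $\delta(L/K)<2$, so that $O$ is an affine curve. Let $\mathbf G$ be the Zariski closure over $F$ of the image of $G_K$. It normalizes $\mathbf H$ and preserves the closure of $O$. Hence it preserves $O$, which is the unique open $\mathbf H$-orbit in that closure. Every finite dimensional $\mathbf G$-stable subspace of the coordinate ring $F[O]$ is an algebraic representation of $\mathbf G$, so it belongs to $\mathcal C$.

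A connected linear group acts transitively on the affine curve $O$. So over $\overline F$, it is either $\mathbb A^1$ or $\mathbb G_m$. Let $z$ be a coordinate. In the first case consider the span of $1$ and $z$, and in the second the span of $z$ and $z^{-1}$. This space does not depend on the coordinate. It therefore descends to a $\mathbf G$-stable subspace $U\subseteq F[O]$ of dimension $2$.

Evaluation at $\bv$ is an element of the dual $U^\vee$ fixed by $G_L$. It is not fixed by $G_K$, because $U$ separates the points of $O$. Thus $U^\vee$ is the required representation.
\end{proof}

\end{document}
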